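\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\jx{\langle x\rangle}
\def\qed{\hfill$\blacksquare$}

\title{The rate of convergence of Hamiltonian Monte Carlo\\ for superquadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Hamiltonian Monte Carlo with exact flow and fixed duration is not geometrically ergodic for $|x|^m$ with $m>2$, for the lattice $\varphi^4$ model, or for polynomials of degree $m\ge4$ with generic convex leading part. For every positive homogeneous $C^2$ potential of degree $m>2$ and every duration, we prove convergence at the rate $\exp(-cn^{m/(m+2)})$. The exponent is sharp.
\end{abstract}

\section{Introduction}

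This paper studies how fast Hamiltonian Monte Carlo \cite{DKPR} converges when the tails of the target are lighter than Gaussian. Let $V\in C^2(\R^d)$ grow at least quadratically and set
\[
\pi(dx)=\frac{e^{-V(x)}dx}{\int e^{-V}},\qquad H(x,\xi)=\tfrac12|\xi|^2+V(x).
\]
Let $\Phi_t(x,\xi)=(x_t,\xi_t)$ be the Hamiltonian flow and $\gamma$ the standard Gaussian measure. For a duration $T>0$, the algorithm is the Markov chain
\begin{equation}\label{P}
Pf(x)=\int f(x_T)\,\gamma(d\xi).
\end{equation}
It is called geometrically ergodic if, for some $\varrho<1$ and some function $M$ finite almost everywhere,
\begin{equation}\label{geo}
\|P^n(x,\cdot)-\pi\|_{TV}\le M(x)\varrho^n .
\end{equation}
Here $\|\nu\|_{TV}=\sup_{|f|\le1}|\nu(f)|$.

Livingstone, Betancourt, Byrne and Girolami \cite{LBBG} proved that (\ref{geo}) fails for tails $e^{-|x|^m}$, $m>2$, when the flow is replaced by the Metropolis-adjusted leapfrog scheme; see also \cite{GK}. The cause there is the instability of the scheme. With the exact flow, geometric ergodicity does hold for such tails if the duration is exponentially distributed (Bou-Rabee and Sanz-Serna \cite{BS}) or, in a one-dimensional family, if it depends suitably on the position \cite{LBBG}. For the basic chain (\ref{P}), neither (\ref{geo}) nor any other rate seems to have been established or excluded. We shall show that (\ref{geo}) fails for the standard examples whatever $T$ is, and we shall find the rate which replaces it.

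Irreducibility was studied in \cite{CLS,DMS}. The known rates for (\ref{P}) on $\R^d$ beyond Gaussian targets, such as \cite{MS,CV,BEZ}, require a bounded Hessian and a duration that is short in terms of this bound. Resonant durations were noticed for Gaussian targets by Mackenzie \cite{M}, and the results on long trajectories in \cite{LW,MSWW,B} avoid them by randomizing the duration. Here $T$ is deterministic and arbitrary.

We now fix the notation. Let $\mu=\pi\otimes\gamma$. The norm and scalar product are those of $L^2(\mu)$, which contains $L^2(\pi)$. We write $U_tF=F\circ\Phi_t$, $U=U_T$ and $\jx=(1+|x|^2)^{1/2}$. The map $(x,\xi)\mapsto(x_T,-\xi_T)$ is an involution preserving $\mu$, so $P$ is self-adjoint on $L^2(\pi)$. Put
\[
\E_\pm(f)=((1\pm P)f,f)=\tfrac12\|(U\pm1)f\|^2,\qquad
\beta(n)=\int\|P^n(x,\cdot)-\pi\|_{TV}\,\pi(dx).
\]
Thus $\E_-$ is the Dirichlet form of the chain.

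\medskip
\noindent\emph{Homogeneity assumption.} For the upper bounds we suppose that, for a real number $m>2$,
\begin{equation}\label{hom}
V\in C^2(\R^d),\qquad V(sx)=s^mV(x)>0\quad(s>0,\ x\ne0).
\end{equation}
No symmetry or convexity is required, and the flow may be chaotic.

\begin{thm}\label{T1}
Assume (\ref{hom}). For every $T>0$ there are $C,c>0$ such that
\begin{equation}\label{wp}
\int\jx^{-2}|f-\pi(f)|^2\,d\pi\le C\,\E_-(f),\qquad f\in L^2(\pi),
\end{equation}
\begin{equation}\label{up}
\beta(n)\le C\exp\big(-c\,n^{\frac m{m+2}}\big),\qquad n\ge1.
\end{equation}
\end{thm}

\noindent\emph{Stability assumption.} The lower bounds allow terms of lower order. Let $m\ge4$ be even. Let $\phi$ solve $\phi''=-\phi^{m-1}$, $\phi(0)=1$, $\phi'(0)=0$, and let $\tau$ be its period. For $0<\lambda<1$ let $a$ solve
\begin{equation}\label{hill}
y''+\lambda\phi^{m-2}y=0
\end{equation}
with $a(0)=1$, $a'(0)=0$. We shall see that $|a(\tau/2)|<1$, and we put $\theta(\lambda)=\arccos a(\tau/2)$.

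A positive definite form $V_0$ of degree $m$ is said to \emph{have a stable axis} if its restriction to the unit sphere has a critical point $e$ such that the eigenvalues $\lambda_2,\dots,\lambda_d$ of $V_0''(e)/(mV_0(e))$ on $e^\perp$ satisfy
\begin{equation}\label{axis}
0<\lambda_j<1,\qquad \cos\theta(\lambda_i)+\cos\theta(\lambda_j)\ne0\qquad(2\le i,j\le d).
\end{equation}

\begin{thm}\label{T2}
Assume one of the following.
\begin{itemize}
\item[(A)] $V$ is a positive multiple of $|x|^m$, with $m>2$ real.
\item[(B)] $V(x_1,z)=v(x_1)+x_1\,l\cdot z+W(z)$, where $l\in\R^{d-1}$, $v$ is an even polynomial of degree $m\ge4$ with positive leading coefficient, and $W$ is a polynomial with $W(z)\ge c|z|^2-C$, $c>0$.
\item[(C)] $V$ is a polynomial of even degree $m\ge4$ whose leading form is positive definite and has a stable axis.
\end{itemize}
Then for every $T>0$ there is $C>0$ such that
\begin{equation}\label{low}
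\beta(n)\ge\exp\big(-C\,n^{\frac m{m+2}}\big),\qquad n\ge1.
\end{equation}
The chain has no spectral gap and is not geometrically ergodic. Moreover (\ref{wp}) cannot hold with $\jx^{-2}$ replaced by a weight $\omega\ge0$ such that $\jx^2\omega(x)\to\infty$ at infinity.
\end{thm}

For convex potentials we can also follow the dependence on $d$ and $T$. Let $C_P$ be the best constant in $\|g-\pi(g)\|^2\le C_P\|\nabla g\|^2$.

\begin{thm}\label{T3}
Assume (\ref{hom}) and that $V$ is convex. For $h\ge\sqrt d$ set
\[
r_h=\max\{|x|:V(x)\le d+2h\},\qquad \Lambda=1+\frac{r_h+mh\sqrt{C_P}}{(m-2)T}.
\]
There are absolute constants $C,c>0$ such that, for all bounded $f$,
\[
\|P^nf-\pi(f)\|^2\le C\big(e^{-cn/\Lambda^2}+e^{-h^2/(2d+2h)}\big)\|f\|_\infty^2 .
\]
\end{thm}

We add some examples and comments.

\begin{rema}\rm
1) Case (B) contains the lattice $\varphi^4$ action
\[
\sum_i(gx_i^4+ax_i^2)+\tfrac12\sum_{i\sim j}(x_i-x_j)^2,\qquad g>0,\ a\in\R,
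\]
on any finite graph. For $d=1$, case (C) contains all confining polynomials of degree at least four.

2) The forms with a stable axis are open and dense among convex forms of degree $m$. The condition is open because $\lambda_j\ne1$ makes the critical point nondegenerate. For density, let $V_0\ne0$ be convex and let $e$ maximize it on the sphere. Then $0\le\lambda_j\le1$. Adding $V_0(e)(\varepsilon|x|^m+\varepsilon'(e\cdot x)^m)$ with $\varepsilon,\varepsilon'>0$ changes $\lambda_j$ into $(\lambda_j+\varepsilon)/(1+\varepsilon+\varepsilon')\in(0,1)$. Since $\theta$ is strictly increasing (Lemma \ref{Lhill}), (\ref{axis}) then fails for at most finitely many $\varepsilon'$.

Consequently $-\log\beta(n)\asymp n^{m/(m+2)}$ as $n\to\infty$, for $|x|^m$ and for a generic convex form, in every dimension and for every $T$.

3) For $V=\sum|x_i|^m$ the constant $C_P$ does not depend on $d$. Taking $h=n^{1/3}\sqrt d$ in Theorem \ref{T3} gives $\|P^nf-\pi(f)\|\le Ce^{-cn^{1/3}}\|f\|_\infty$ for every $T\ge\sqrt d$, with constants depending only on $m$.

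4) Since $\|(U^j-1)f\|\le j\|(U-1)f\|$, Theorem \ref{T2} remains true if the duration is an independent random integer multiple of $T$ with finite variance.

5) The exponent has a simple explanation. Along a sequence of amplitudes $R\to\infty$, the time $T$ is a whole number of periods of a stable oscillation. The chain needs about $R^2$ steps to leave the neighbourhood of its turning point, and the mass of this neighbourhood is exponentially small in $R^m$. The two effects balance when $n/R^2=R^m$.

6) The upper bounds use exact homogeneity, and we do not prove (\ref{up}) in the presence of terms of lower order. Nor do we claim that the spectral gap is absent for every superquadratic potential.
\end{rema}

\section{Proofs of the theorems}

Throughout, $\kappa=\frac m2-1>0$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.}
We use a commutator with a bounded multiplier, as in Kato's smoothness estimates \cite{K}. That a homogeneous commutation relation forces decay of correlations is well known; see \cite{T}. Testing against a solution of the Poisson equation is borrowed from hypocoercivity \cite{DoMS,LW}.

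Set $\bar H=\frac d2+\frac dm$ and
\[
X=\xi\cdot\partial_x-\nabla V\cdot\partial_\xi,\qquad Z=x\cdot\partial_x+\tfrac m2\,\xi\cdot\partial_\xi,
\]
\[
A=Z-\tfrac m2(H-\bar H),\qquad B=A+\tfrac\kappa2 .
\]
Since $ZH=mH$, the divergence of $Z$ with respect to $\mu$ is $-m(H-\bar H)$. Hence $A$ is skew-symmetric on $C^1_c(\R^{2d})$.

The next lemma is the central step. It shows that a derivative along the flow is nearly orthogonal to any function that is nearly invariant at the single time $T$.

\begin{lem}\label{Lcomm}
Let $F\in C_c^1(\R^{2d})$ be real, $G\in L^2(\mu)$ and $0<\delta\le1$. For either sign,
\[
|(G,XF)|\le\|G\|\Big(\delta\|XF\|^2+\frac{4\delta}{\kappa T}\|XF\|\,\|BF\|\Big)^{1/2}+\frac2\delta\,\|(U\pm1)G\|\,\|XF\| .
\]
\end{lem}

\noindent\emph{Proof.}
Put $\Psi=XF$. The flow is $C^1$, so $U_t$ preserves $C_c^1$. With $D_s(x,\xi)=(e^sx,e^{ms/2}\xi)$, homogeneity gives $\Phi_t\circ D_s=D_s\circ\Phi_{e^{\kappa s}t}$. Differentiating at $s=0$ and using conservation of $H$, we get
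\[
AU_tF=U_tAF+\kappa t\,U_t\Psi .
\]
The scalar product with $F$ gives
\[
\kappa t\,(\Psi,U_{-t}F)=-(U_tF,AF)-(AF,U_{-t}F).
\]
We differentiate this in $t$ and find
\[
\kappa t\,(U_t\Psi,\Psi)=((U_t-U_{-t})\Psi,AF)+\kappa(U_t\Psi,F).
\]
The function $(U_t\Psi,F)$ is odd in $t$, being the derivative of the even function $(U_tF,F)$. Therefore
\begin{equation}\label{id}
\kappa t\,(U_t\Psi,\Psi)=((U_t-U_{-t})\Psi,BF).
\end{equation}

Write $U=e^{i\Theta}$, with $\Theta$ self-adjoint and its spectrum in $[-\pi,\pi]$. Let $b(s)=\sum_{n\ge1}b_n\sin ns$ be smooth. Multiply (\ref{id}) at $t=nT$ by $b_n$ and sum. This gives
\begin{equation}\label{id2}
\kappa T\,(b'(\Theta)\Psi,\Psi)=(2i\,b(\Theta)\Psi,BF).
\end{equation}
Choose $g$ smooth, even and $2\pi$-periodic, with $0\le g\le1$, $g=1$ on $[-\delta,\delta]$, and $g(s)=0$ for $2\delta\le|s|\le\pi$. Its mean $\bar g$ is at most $\delta$. The function $b(s)=\int_0^s(g-\bar g)$ is odd and periodic, and $|b|\le2\delta$. If $\Pi=1_{[-\delta,\delta]}(\Theta)$, then (\ref{id2}) yields
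\[
\|\Pi\Psi\|^2\le\bar g\|\Psi\|^2+(b'(\Theta)\Psi,\Psi)\le\delta\|\Psi\|^2+\frac{4\delta}{\kappa T}\|\Psi\|\,\|BF\|.
\]
On the other hand $|e^{is}-1|\ge\delta/2$ for $\delta\le|s|\le\pi$, so $\|(1-\Pi)G\|\le\frac2\delta\|(U-1)G\|$. Writing $(G,\Psi)=(G,\Pi\Psi)+((1-\Pi)G,\Psi)$ proves the lemma with the minus sign. For the plus sign, translate $g$ and $b$ by half a period; the translate of $b$ is still odd. \qed

\medskip
Let $L=-\Delta+\nabla V\cdot\nabla$. We shall apply the lemma to
\begin{equation}\label{F}
F=\chi(H)\,\xi\cdot\nabla u,\qquad u\in C_c^\infty(\R^d),\quad\chi\in C_c^\infty(\R).
\end{equation}
Direct computation gives
\begin{equation}\label{XF}
XF=\chi(H)\Gamma,\qquad\Gamma=\nabla^2u(\xi,\xi)-\nabla V\cdot\nabla u,\qquad\int\Gamma\,\gamma(d\xi)=-Lu,
\end{equation}
\begin{equation}\label{BF}
BF=\chi(H)\nabla^2u(x,\xi)+\Big(mH\chi'(H)+\frac{m+\kappa-m(H-\bar H)}2\,\chi(H)\Big)\xi\cdot\nabla u .
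\end{equation}
These terms are controlled by an elliptic estimate.

\begin{lem}\label{Lell}
(i) $C_P<\infty$, and $\|\nabla u\|\le\sqrt{C_P}\,\|Lu\|$ for $u\in C_c^\infty$.

(ii) $\|\jx\nabla^2u\|+\|\jx^m\nabla u\|\le C\|\jx Lu\|$ for $u\in C_c^\infty$.

(iii) If $\jx\varphi\in L^2(\pi)$ and $\pi(\varphi)=0$, there are $u_k\in C_c^\infty$ such that $\|\jx(Lu_k-\varphi)\|\to0$.
\end{lem}

\noindent\emph{Proof.}
Integrate the divergence of $g^2\jx^{m-2}xe^{-V}$ and use $x\cdot\nabla V=mV\ge c|x|^m$. For $g\in C_c^1$ this gives
\begin{equation}\label{hardy}
\|\jx^{m-1}g\|\le C(\|\nabla g\|+\|g\|).
\end{equation}
So $H^1(\pi)$ embeds compactly in $L^2(\pi)$, and $C_P<\infty$. Since $\|\nabla u\|^2=(Lu,u-\pi(u))$, (i) follows.

Let $\rho$ be a smooth weight. Integration by parts and $\nabla Lu=L\nabla u+V''\nabla u$ give
\begin{equation}\label{boch}
\begin{split}
\int\rho(Lu)^2d\pi=\int\Big(&\rho|\nabla^2u|^2+\rho V''(\nabla u,\nabla u)\\
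&+\nabla^2u(\nabla\rho,\nabla u)+Lu\,\nabla\rho\cdot\nabla u\Big)d\pi,
\end{split}
\end{equation}
where $|\nabla^2u|$ is the Hilbert--Schmidt norm. Take $\rho=\jx^2$. As $|V''|\le C\jx^{m-2}$, we obtain
\[
\|\jx\nabla^2u\|\le C\|\jx Lu\|+C\|\jx^{m/2}\nabla u\| .
\]
By (\ref{hardy}) with $g=\jx\partial_ju$, the same bound holds for $\|\jx^m\nabla u\|$. Now (ii) follows from $\jx^{m/2}\le\varepsilon\jx^m+C_\varepsilon$ and (i).

For (iii), by duality it suffices to show that $g$ is constant if $\jx^{-1}g\in L^2(\pi)$ and $(g,Lu)=0$ for all $u\in C_c^\infty$. We have $\Delta(ge^{-V})=-\operatorname{div}(ge^{-V}\nabla V)\in H^{-1}_{loc}$. Hence $g\in H^1_{loc}$ and $(\nabla g,\nabla u)=0$. Test with $\zeta_r^2g$, where $\zeta_r=\zeta(\cdot/r)$ and $\zeta\in C_c^\infty$ equals one on the unit ball. Then
\[
\|\zeta_r\nabla g\|\le2\|g\nabla\zeta_r\|\le C\|1_{|x|\ge r}\jx^{-1}g\|\to0\qquad(r\to\infty).
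\]
So $g$ is constant. \qed

\medskip
To pass to a rate we use a form of the weak Poincar\'e argument of \cite{RW,ALPW}.

\begin{lem}\label{Lweak}
Let $\tilde P$ be a self-adjoint sub-Markov operator on $L^2(\pi)$ and $\mathcal F\subset L^\infty(\pi)$ an invariant subspace. Let $K\ge1$ and $\rho\ge0$. Suppose that, for both signs,
\[
\|f\|^2\le K((1\pm\tilde P)f,f)+\rho\|f\|_\infty^2,\qquad f\in\mathcal F.
\]
Then $\|\tilde P^nf\|^2\le(e^{-n/K}+4\rho)\|f\|_\infty^2$ for $f\in\mathcal F$.
\end{lem}

\noindent\emph{Proof.}
Write $f=f_++f_-$ with $f_\pm=\frac12(1\mp\tilde P)f$, and apply to $f_\pm$ the inequality with the same sign. We get
\[
\|f\|^2\le2\|f_+\|^2+2\|f_-\|^2\le K(\|f\|^2-\|\tilde Pf\|^2)+4\rho\|f\|_\infty^2 .
\]
If $\|f\|_\infty=1$, the numbers $a_n=\|\tilde P^nf\|^2-4\rho$ therefore satisfy $a_{n+1}\le(1-1/K)a_n$. \qed

\medskip
\noindent\textbf{Completion of the proof of Theorem \ref{T1}.}
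Take a dyadic partition $\sum_{j\ge0}\chi_j^2=1$ of $[0,\infty)$, with $1+s\asymp2^j$ on the support of $\chi_j$ and $|s\chi_j'(s)|\le C$. Let $F_j$ be given by (\ref{F}) with $\chi=\chi_j$, and set
\[
R_j=2^{j/m},\qquad n_j=R_j\|XF_j\|+\|BF_j\|.
\]
We have $1+H\le C\jx^m\langle\xi\rangle^2$. Integrating (\ref{XF}) and (\ref{BF}) in $\xi$ and using Lemma \ref{Lell} (ii), we find
\[
\sum_jn_j^2\le C\big(\|\jx\nabla^2u\|^2+\|\jx^m\nabla u\|^2\big)\le C\|\jx Lu\|^2 .
\]

Let $f\in L^2(\pi)$ be real and $0<\varepsilon\le1$. By (\ref{XF}),
\[
-(f,Lu)=\sum_j(\chi_j(H)f,XF_j).
\]
Apply Lemma \ref{Lcomm} to the $j$-th term with $\delta=\varepsilon/R_j$. Since $U$ commutes with $\chi_j(H)$, this term is bounded by
\[
C\big(\varepsilon^{1/2}R_j^{-1}\|\chi_j(H)f\|+\varepsilon^{-1}\|\chi_j(H)(U\pm1)f\|\big)\,n_j .
\]
On the support of $\chi_j(H)$ we have $\jx\le CR_j$. The Cauchy--Schwarz inequality and Lemma \ref{Lell} (iii) now give
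\[
|(f,\varphi)|\le C\big(\varepsilon^{1/2}\|\jx^{-1}f\|+\varepsilon^{-1}\|(U\pm1)f\|\big)\|\jx\varphi\|\qquad\text{if }\pi(\varphi)=0 .
\]
Suppose $\pi(f)=0$ and take $\varphi=\jx^{-2}f-\pi(\jx^{-2}f)$. Then $(f,\varphi)=\|\jx^{-1}f\|^2$ and $\|\jx\varphi\|\le C\|\jx^{-1}f\|$. For $\varepsilon$ small we obtain
\begin{equation}\label{wp2}
\|\jx^{-1}f\|^2\le C\,\E_\pm(f)\qquad\text{if }\pi(f)=0 .
\end{equation}
This contains (\ref{wp}).

For $R\ge1$ we have $\|f\|^2\le2R^2\|\jx^{-1}f\|^2+Ce^{-cR^m}\|f\|_\infty^2$. So Lemma \ref{Lweak} with $R=n^{1/(m+2)}$ gives
\begin{equation}\label{L2}
\|P^nf\|\le C\,r(n)\|f\|_\infty\quad\text{if }\pi(f)=0,\qquad r(n)=\exp(-cn^{\frac m{m+2}}).
\end{equation}

To reach total variation we use the classical splitting of the kernel \cite{N}. Since $\nabla V(0)=0$ and $V''(0)=0$, the differential at the origin of $(x,\xi)\mapsto(x,x_T)$ is $(x,\xi)\mapsto(x,x+T\xi)$. By the inverse function theorem there are a ball $O$ about $0$ and $\alpha>0$ such that
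\[
\tilde P(x,dy)=P(x,dy)-\alpha1_O(x)1_O(y)\pi(dy)\ge0 .
\]
The operator $\tilde P$ is self-adjoint and sub-Markov. We have
\[
\pi(O)|\pi(f)|\le|\pi(1_Of)|+C\|\jx^{-1}(f-\pi(f))\|,
\]
so (\ref{wp}) gives, for all real $f\in L^2(\pi)$,
\[
((1-\tilde P)f,f)=\E_-(f)+\alpha\,\pi(1_Of)^2\ge c\|\jx^{-1}f\|^2 .
\]
By positivity, $((1+\tilde P)f,f)\ge((1-\tilde P)|f|,|f|)$. Thus Lemma \ref{Lweak} applies with $\mathcal F=L^\infty$, and $\|\tilde P^n1\|\le Cr(n)$ after decreasing $c$. Finally,
\[
P^nf=\tilde P^nf+\alpha\sum_{j<n}\pi(1_OP^{n-1-j}f)\,\tilde P^j1_O .
\]
Apply this to functions of mean zero and use (\ref{L2}). It follows that
\[
\|P^n(x,\cdot)-\pi\|_{TV}\le2\tilde P^n1(x)+C\sum_{j<n}r(n-1-j)\,\tilde P^j1(x).
\]
Since $r(i)r(j)\le r(i+j)$, integration gives $\beta(n)\le Cn\,r(n-1)$. This proves (\ref{up}). \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
We look for a function of the position which hardly changes in one step. In the next lemma the constants do not depend on $k$.

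\begin{lem}\label{Ltrap}
Suppose that for each large integer $k$ we are given $R\asymp k^{1/\kappa}$, a number $E$ and a Borel function $Q:\R^d\to[0,\infty]$. Set
\[
w=V-Q-E,\qquad S=\{|w|\le1\},\qquad N=1+Q(x)+\tfrac12|\xi|^2 .
\]
Assume that, for some $C,K,\delta>0$:

(i) $S\subset\{|x|\ge R/2\}$, $\ \int_Se^{Q/2}d\pi\le C\pi(|w|\le\frac12)$ and $\pi(|w|\le\frac12)\ge e^{-CR^m}$;

(ii) if $x\in S$ and $N\le R^\delta$, then $|w(x_T)-w(x)|\le CN^K/R$.

\noindent Then the conclusions of Theorem \ref{T2} hold.
\end{lem}

\noindent\emph{Proof.}
Let $f=(1-|w|)_+$. We may assume $K\ge1/\delta$. Then $|f(x_T)-f(x)|\le CN^K/R$ for all $x\in S$ and all $\xi$. The law of $(x,x_T)$ under $\mu$ is symmetric and $f$ vanishes off $S$, so
\[
\E_-(f)\le\int_{x\in S}|f(x_T)-f(x)|^2d\mu\le\frac C{R^2}\int_Se^{Q/2}d\pi\le\frac C{R^2}\|f\|^2 .
\]
Put $g=f-\pi(f)$. As $\pi(f)^2\le\pi(S)\|f\|^2$ and $\pi(S)\to0$, for large $k$ we have $\|1_Sg\|^2\ge\frac12\|f\|^2$. Hence
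\begin{equation}\label{slow}
\E_-(g)\le CR^{-2}\|1_Sg\|^2,\qquad\|g\|^2\ge e^{-CR^m},\qquad|g|\le1 .
\end{equation}
This excludes a spectral gap and proves the assertion about $\omega$. By Jensen's inequality for the spectral measure of $g$,
\[
\beta(n)\ge\beta(2n)\ge(P^{2n}g,g)\ge(1-CR^{-2})^{2n}e^{-CR^m}.
\]
Choosing $k$ so that $R\asymp n^{1/(m+2)}$ gives (\ref{low}).

It is known that (\ref{geo}) implies a spectral gap for a reversible chain \cite{RT}. Indeed, if $f$ is bounded and vanishes outside a set $\{M\le j\}$, then $g=f-\pi(f)$ satisfies $(P^{2n}g,g)=O(\varrho^{2n})$. So its spectral measure lies in $[-\varrho,\varrho]$, and these $g$ are dense among functions of mean zero. Thus (\ref{geo}) fails. \qed

\medskip
It remains to construct $R$, $E$ and $Q$. Rotations of $\R^d$ preserve the problem, and dilations only change $T$. In all three cases we use the variables
\[
x=Rq,\qquad\xi=\eta^{-1}p,\qquad s=R^\kappa t,\qquad\eta=R^{-m/2},
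\]
and a prime on a trajectory denotes $d/ds$. The motion is governed by
\[
H_R=\eta^2H=\tfrac12|p|^2+V_R(q),\qquad V_R(q)=R^{-m}V(Rq).
\]
We shall choose $R$ so that $TR^\kappa$ is $k$ times a period of size one. Then $R\asymp k^{1/\kappa}$ and
\begin{equation}\label{keta}
k\eta\le C/R .
\end{equation}

\noindent\emph{Case (A).}
We may assume $V=|x|^m/m$. Take $Q=0$ and $E=R^m/m$. Under $\pi$ the variable $V$ has a Gamma law, which gives (i).

Along a trajectory with $H_R=h$, the function $\rho=|q|^2$ satisfies
\[
\rho''=-\frac{\partial G_h}{\partial\rho},\qquad G_h(\rho)=\frac4m\rho_+^{1+m/2}-4h\rho .
\]
For $h>0$ this is an oscillator on the line whose potential is $C^2$, convex and confining. Let $J=\frac12\rho'^2+G_h(\rho)$. For $(h,J)=(1/m,0)$ the orbit runs between $0$ and $1$; let $\tau_0$ be its period. By the implicit function theorem, the period is a $C^1$ function of $(h,J)$ near this point. Define $R$ by $TR^\kappa=k\tau_0$.

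Let $x\in S$ and $N\le R$. Then
\[
\rho(0)=1+O(\eta^2),\qquad\rho'(0)=O(N^{1/2}\eta),\qquad|h-1/m|+|J|\le CN\eta^2 .
\]
The period is therefore $\tau_0+O(N\eta^2)$. By (\ref{keta}), $\rho(k\tau_0)=\rho(s)$ for some $|s|\le CN\eta/R$. Hence
\[
|\rho(k\tau_0)-\rho(0)|\le CN^{1/2}\eta|s|+Cs^2\le CN^2\eta^2/R .
\]
Since $V=\eta^{-2}\rho^{m/2}/m$, this is (ii).

\medskip
\noindent\emph{Case (B).}
We may assume $W\ge0$. Write $\xi=(\xi_1,\zeta)$. Here only $(x_1,\xi_1)$ is rescaled, to $(q,p)\in\R^2$. Put $v_R(q)=R^{-m}v(Rq)$ and consider
\[
h_g(q,p)=\tfrac12p^2+v_R(q)+gq .
\]
For small $g$ and $1/R$, the orbits of $h_g$ passing near $(1,0)$ are periodic. Their period is a smooth function of the energy, of $g$ and of $1/R$. It is even in $g$, by the symmetry $q\mapsto-q$.

Let $\tau_R$ be the period for $g=0$ and energy $v_R(1)$. It has a positive limit as $R\to\infty$, so we can choose $R$ with $TR^\kappa=k\tau_R$. Take $E=v(R)$. Let $Q=W(z)$ on the box $|x_1-R|\le R/2$, $|z|\le R$, and $Q=\infty$ elsewhere.

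On the box $\partial_{x_1}w\asymp R^{m-1}$, and for each $z$ the range of $w$ contains $[-1,1]$. In the coordinates $(w,z)$ the density of $\pi$ is comparable to $R^{1-m}e^{-E-w-W(z)}$. This gives (i).

Let $\phi_R(t)$ solve $\ddot\phi_R=-v'(\phi_R)$ with $\phi_R(0)=R$, $\dot\phi_R(0)=0$. It is even, has period $T/k$ and has mean zero. So the solution of $\ddot\psi=\phi_R$, $\psi(0)=\dot\psi(0)=0$, has the same period. Since $\kappa\ge1$,
\begin{equation}\label{psi}
\psi(T)=\dot\psi(T)=0,\qquad|\dot\psi|\le CR^{1-\kappa}\le C,\qquad|\psi|\le CR^{1-2\kappa}\le C/R .
\end{equation}

Let $x\in S$ and $N\le R^\delta$, with $\delta\le1$ to be chosen. Put $I(t)=\frac12|\zeta|^2+W(z)$, so that $I(0)\le N$. Let $[0,t_*]$ be the largest subinterval of $[0,T]$ on which $I\le C_0N$. On it $|z|+|\zeta|\le CN^{1/2}$. The pair $(q,p)$ follows the Hamiltonian $h_{g(s)}$ with $g=R^{1-m}l\cdot z$, and
\begin{equation}\label{g}
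|g|\le CN^{1/2}\eta,\qquad|g'|\le CN^{1/2}\eta^2,\qquad h_{g(s)}=\eta^2(H-I)=v_R(1)+O(N\eta^2).
\end{equation}

Let $y_n=(q,p)(n\tau_R)$. From $x\in S$ we get $|y_0-(1,0)|\le CN^{1/2}\eta$. Suppose $y_n$ is near $(1,0)$. Freezing $g$ at time $n\tau_R$ changes the solution by $O(N\eta^2)$ during the next period. By (\ref{g}) and evenness in $g$, the frozen orbit has period $\tau_R+O(N\eta^2)$. Thus $|y_{n+1}-y_n|\le CN\eta^2$. By induction and (\ref{keta}), as long as $nT/k\le t_*$,
\begin{equation}\label{yn}
|y_n-y_0|\le CN\eta/R .
\end{equation}
Gronwall's inequality on each period then gives
\[
|x_1(t)-\phi_R(t)|\le CNR\eta\le CN/R\qquad\text{on }[0,t_*].
\]

Set $\tilde z=z+\psi l$ and $\tilde I=\frac12|\dot{\tilde z}|^2+W(\tilde z)$. We have
\[
\ddot{\tilde z}+\nabla W(\tilde z)=\nabla W(\tilde z)-\nabla W(z)-(x_1-\phi_R)l .
\]
So, for some $K\ge2$ depending only on the degree of $W$,
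\begin{equation}\label{I}
|\tilde I(t)-I(0)|+|W(\tilde z)-W(z)|\le CN^K/R\qquad\text{on }[0,t_*].
\end{equation}
Take $\delta=1/(2K)$. For large $R$, (\ref{psi}) and (\ref{I}) give $I\le2N+C_1$ with $C_1$ independent of $C_0$. If $C_0>2+C_1$, it follows that $t_*=T$.

Now $x_T$ lies in the box, where $w=H-E-I-\frac12\xi_1^2$. We have $I(T)=\tilde I(T)$ by (\ref{psi}), and $|\xi_1(T)-\xi_1(0)|\le CN/R$ by (\ref{yn}). Together with (\ref{I}) this proves (ii).

\medskip
\noindent\emph{Case (C).}
The stability of (\ref{hill}) for $0<\lambda<1$ is known from the work of Yoshida \cite{Y}. We include a proof of what we need.

\begin{lem}\label{Lhill}
For $0<\lambda<1$ we have $|a(\tau/2)|<1$, and there is $\nu>0$ such that the transfer matrix of (\ref{hill}) over $[0,\tau/2]$ is
\[
\begin{pmatrix}\cos\theta&\nu^{-1}\sin\theta\\-\nu\sin\theta&\cos\theta\end{pmatrix},\qquad\theta=\theta(\lambda).
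\]
The function $\theta$ is continuous and strictly increasing.
\end{lem}

\noindent\emph{Proof.}
Let $b$ be the solution with data $(0,1)$, and let $a,a',b,b'$ stand for values at $\tau/4$. For $\lambda=1$ the solution with data $(1,0)$ is $\phi$, which first vanishes at $\tau/4$. For $\lambda=m-1$ the solution with data $(0,1)$ is $-\phi'$, whose derivative first vanishes at $\tau/4$. By Sturm comparison, for $0<\lambda<1$ we have $a,b,b'>0>a'$, and both $-a'/a$ and $b/b'$ increase strictly with $\lambda$.

The coefficient of (\ref{hill}) is symmetric about $\tau/4$, so the transfer matrix is
\[
\begin{pmatrix}b'&b\\a'&a\end{pmatrix}\begin{pmatrix}a&b\\a'&b'\end{pmatrix}=\begin{pmatrix}ab'+a'b&2bb'\\2aa'&ab'+a'b\end{pmatrix}.
\]
Since $ab'-a'b=1$, it has the stated form, with $\tan^2(\theta/2)=(-a'/a)(b/b')$ and $\nu^2=-aa'/(bb')$. \qed

\medskip
We may assume that $e=(1,0,\dots,0)$, that $V_0(e)=1/m$, and that $V_0''(e)$ is diagonal, with entries $m-1,\lambda_2,\dots,\lambda_d$. Define $R$ by $TR^\kappa=k\tau$. The potential $V_R$ is a polynomial in $(q,1/R)$, equal to $V_0$ for $R=\infty$.

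For $R=\infty$, $\phi(s)e$ is a trajectory, and the linearized equations along it are (\ref{hill}) with $\lambda=m-1,\lambda_2,\dots,\lambda_d$. The first has the solutions $\phi+\kappa s\phi'$ and $-\phi'$. So the monodromy $M_\infty$ over $[0,\tau]$ is the direct sum of the block $\left(\begin{smallmatrix}1&0\\-\kappa\tau&1\end{smallmatrix}\right)$ and of the matrices of Lemma \ref{Lhill} with angles $2\theta_j$, where $\theta_j=\theta(\lambda_j)$.

Consider trajectories starting at rest. At $q(0)=e$ and $R=\infty$, the derivative of $p(\tau/2)$ with respect to $q(0)$ is diagonal, with nonzero entries $\kappa\tau/2$ and $-\nu_j\sin\theta_j$. By the implicit function theorem there is $q_R=e+O(1/R)$ such that the trajectory of $H_R$ from $(q_R,0)$ has $p(\tau/2)=0$. By reversibility it has period $\tau$. In the coordinates $z=(y,p)$, $y=q-q_R$, the time $\tau$ map is
\[
z\mapsto M_Rz+O(|z|^2),\qquad M_R=M_\infty+O(1/R),
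\]
with $M_R$ symplectic. We introduce three quantities which control its iterates.

1) Let $h_R$ be the differential of $H_R$ at $(q_R,0)$. Then $h_R\circ M_R=h_R$ and $h_R(z)=y_1+O(|z|/R)$.

2) Let $\Pi_R$ be the spectral projection of $M_R$ for the eigenvalues near $1$. It has rank two, and $h_R\circ\Pi_R=h_R$. Let $\ell_R(z)$ be the $p_1$ component of $\Pi_Rz$, so that $\ell_R(z)=p_1+O(|z|/R)$. The Hamiltonian vector at $(q_R,0)$ is fixed by $M_R$ and spans the kernel of $h_R$ in the range of $\Pi_R$. Hence $\ell_R\circ M_R-\ell_R$ vanishes on $\ker h_R$, and
\[
|\ell_R(M_Rz)-\ell_R(z)|\le C|h_R(z)| .
\]

3) By (\ref{axis}), $\sin2\theta_j\ne0$, and $\cos2\theta_i=\cos2\theta_j$ only if $\lambda_i=\lambda_j$. So there is a real polynomial $\varphi$ with $\varphi(2)=0$ and $\varphi(2\cos2\theta_j)=\nu_j/(2\sin2\theta_j)$. With $\sigma((y,p),(\tilde y,\tilde p))=p\cdot\tilde y-y\cdot\tilde p$, set
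\[
G_R(z)=\sigma\big(z,M_R\,\varphi(M_R+M_R^{-1})z\big).
\]
Then $G_R\circ M_R=G_R$ and $G_R(z)=\frac12\sum_{j\ge2}(p_j^2+\nu_j^2y_j^2)+O(|z|^2/R)$.

In particular, for large $R$,
\begin{equation}\label{norm}
h_R(z)^2+\ell_R(z)^2+G_R(z)\asymp|z|^2 .
\end{equation}

Take $E=V(Rq_R)$. Let $Q=\frac12\eta^{-2}\sum_{j\ge2}\nu_j^2y_j^2$ on a small fixed cube $\max_j|y_j|\le r$, and $Q=\infty$ elsewhere. On the cube
\begin{equation}\label{wC}
\eta^2w=y_1+O(|y|^2+|y|/R),\qquad\tfrac12\le\eta^2\partial_{y_1}w\le2 .
\end{equation}
So for fixed $y_2,\dots,y_d$ the range of $w$ contains $[-1,1]$. In the coordinates $(w,y_2,\dots,y_d)$ the density of $\pi$ is comparable to $R^d\eta^2e^{-E-w-Q}$. The integrals of $e^{-Q}$ and $e^{-Q/2}$ in $y_2,\dots,y_d$ are both comparable to $\eta^{d-1}$. This gives (i).

Let $x\in S$ and $N\le R$, and put $\varepsilon=N^{1/2}\eta$. Let $z_n$ be the value of $z$ at time $n\tau$. By (\ref{wC}), $|z_0|\le C\varepsilon$. Moreover the conserved energy differs from $H_R(q_R,0)$ by at most $\varepsilon^2$. Suppose that $n\le k$ and $|z_i|\le C_0\varepsilon$ for $i<n$. Then $z_n=O(\varepsilon)$, and conservation of energy gives $h_R(z_i)=O(\varepsilon^2)$ for $i\le n$. By 2) and 3),
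\begin{equation}\label{drift}
|\ell_R(z_n)-\ell_R(z_0)|\le Ck\varepsilon^2,\qquad|G_R(z_n)-G_R(z_0)|\le Ck\varepsilon^3 .
\end{equation}
By (\ref{keta}), $k\varepsilon\le CN^{1/2}/R\le CR^{-1/2}$. For large $R$, (\ref{norm}) therefore gives $|z_n|\le C_1\varepsilon$ with $C_1$ independent of $C_0$. Taking $C_0\ge C_1$, we see that (\ref{drift}) holds up to $n=k$, and that $x_T$ lies in the cube. There
\[
w=H-E-\eta^{-2}\Big(\tfrac12\ell_R(z)^2+G_R(z)+O(|z|^2/R)\Big).
\]
Hence
\[
|w(x_T)-w(x)|\le C\eta^{-2}\varepsilon^2(k\varepsilon+1/R)\le CN^{3/2}/R .
\]
This is (ii), and Theorem \ref{T2} is proved. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
All constants are now absolute. Since $V$ is convex, (\ref{boch}) with $\rho=1$ gives $\|\nabla^2u\|\le\|Lu\|$. Gaussian integration in $\xi$ then gives
\[
\|\Gamma\|^2=\|Lu\|^2+2\|\nabla^2u\|^2\le3\|Lu\|^2 .
\]
In (\ref{F}) take $0\le\chi\le1$, equal to one on $[\bar H-h,\bar H+h]$, supported in $[\bar H-2h,\bar H+2h]$, with $|\chi'|\le2/h$. As $\bar H\le d\le h^2$, the coefficient of $\xi\cdot\nabla u$ in (\ref{BF}) is at most $8mh$ in absolute value. Also $|x|\le r_h$ on the support of $\chi(H)$. By Lemma \ref{Lell} (i),
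\[
\|XF\|\le\sqrt3\,\|Lu\|,\qquad\|BF\|\le\big(r_h+8mh\sqrt{C_P}\big)\|Lu\| .
\]
We have $-(f,Lu)=(f,XF)+((1-\chi(H))f,\Gamma)$, so Lemma \ref{Lcomm} gives
\[
|(f,Lu)|\le C\Big((\delta\Lambda)^{1/2}\|f\|+\delta^{-1}\|(U\pm1)f\|+\|(1-\chi(H))f\|\Big)\|Lu\| .
\]
Let $f$ be bounded with $\pi(f)=0$. By Lemma \ref{Lell} (iii) we may let $Lu\to f$. Taking $\delta=c/\Lambda$ with $c$ small, we obtain
\[
\|f\|^2\le C\Lambda^2\E_\pm(f)+C\mu(|H-\bar H|>h)\|f\|_\infty^2 .
\]
By homogeneity the volume of $\{H\le s\}$ is proportional to $s^{\bar H}$, so under $\mu$ the energy has the Gamma law with shape $\bar H$. The Chernoff bound for this law gives
\[
\mu(|H-\bar H|>h)\le2e^{-h^2/(2\bar H+2h)}\le2e^{-h^2/(2d+2h)} .
\]
Lemma \ref{Lweak} now gives the theorem. \qed

\end{document}
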